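\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\into}{\hookrightarrow}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Factorization and Positivity of Hypergeometric Integrals]
{Factorization and Positivity\\ of Hypergeometric Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quiver, a dimension vector $\al$, and an integer weight $\ze$ determine a hypergeometric integral $K_\theta(\al,\ze)$ of the $\theta$-th power of a master function. For $\theta\ge1$ we estimate the integral uniformly in $\ze$. We show that its asymptotics factorize into simpler integrals, whatever the relative growth rates of the coordinates of $\ze$. It follows that strict positivity at one value $\theta>1$ persists on an interval that does not depend on $\ze$. The structure constants of Jack polynomials are integrals of this form. We prove that the structure constants with at most $N$ rows are nonnegative on an interval around $\theta=2$ depending only on $N$. Hence, in every dimension, the $\be$-addition of spectra is given by probability measures for all $\be$ near the quaternionic value $4$.
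\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be a positive number and $\theta=1/\kappa$. Let $Q$ be a finite quiver without oriented cycles. For dimension vectors $\be,\gm$ set
$$
\pr\be\gm=\sum_v\be_v\gm_v-\sum_{u\to v}\be_u\gm_v\,,\qquad
|\be|=\sum_v\be_v\,.
$$
A \emph{weight} is a real vector $\ze=(\ze_v)$. We write $\ze(\be)=\sum_v\ze_v\be_v$.

Fix a dimension vector $\al$ and a set $I$ with $\al_v$ elements of color $v$. For $B\subset I$, the vector $\dim B$ counts the elements of each color. The \emph{master function} is
$$
\Phi_\al(t)=\prod_{i,j\in I,\ i\ne j}(1-t_i/t_j)^{\pr{\dim\{i\}}{\dim\{j\}}}\,.
$$
Up to a sign and a monomial, it is the master function of \cite{SV} for the Kac--Moody algebra of $Q$. Choose distinct integers $h_v$ with $h_u>h_v$ for every arrow $u\to v$, and a number $0<\rho<1$. For an integer weight $\ze$ define
\begin{equation}\label{K}
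K_\theta(\al,\ze)=\int\Phi_\al(t)^{\theta}\;t^{-\ze}\;\prod_{i\in I}\frac{dt_i}{2\pi i\,t_i}\,.
\end{equation}
A variable $t_i$ of color $v$ runs over the circle $|t_i|=\rho^{h_v}$ and enters $t^{\ze}$ with exponent $\ze_v$. For each factor we take the principal branch.

Let $P_\la$ be the monic Jack polynomial with parameter $1/\theta$, and write
$$
P_\la P_\mu=\sum_\nu f^\nu_{\la\mu}(\theta)\,P_\nu\,.
$$
Then $f^\nu_{\la\mu}(1)$ is the Littlewood--Richardson coefficient $c^\nu_{\la\mu}$. Up to a positive factor, $f^\nu_{\la\mu}(\theta)$ is the integral \eqref{K} for a quiver with three arms.

\begin{theorem}\label{first}
For every $N$ there is $\varepsilon>0$ with the following property. Let $\theta$ be real, $|\theta-2|<\varepsilon$, and let $\la,\mu,\nu$ be partitions with at most $N$ parts. Then $f^\nu_{\la\mu}(\theta)>0$ if $c^\nu_{\la\mu}>0$, and $f^\nu_{\la\mu}(\theta)=0$ otherwise.
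\end{theorem}

The point is that $\varepsilon$ does not depend on the sizes of the partitions. This allows one to pass to continuous spectra, see Corollary \ref{add}.

Tarasov and Varchenko \cite{TV} studied hypergeometric solutions of the KZ and dynamical equations with a view to orthogonal polynomials and matrix models. For $\mathfrak{gl}_N$ and the weight $(1,\dots,1)$ in $(\mathbb C^N)^{\otimes N}$, these equations produce the multivariate Bessel function $\mathcal B_a(x)$, and the $(\mathfrak{gl}_N,\mathfrak{gl}_N)$ duality exchanges $a$ and $x$. For $\theta=1/2,1,2$ this function is the Laplace transform of a conjugacy class of real, complex, or quaternionic self-adjoint matrices. Products of Bessel functions then describe sums of independent random matrices.

For other $\theta$ there are no such matrices, and it is a long-standing question whether the sum still makes sense as a probability law. The positive answer was conjectured by R\"osler \cite{Ro}, see also \cite[Conjecture 2.1]{GM}. It would follow from the inequality $f^\nu_{\la\mu}(\theta)\ge0$, which is the numerical form of Stanley's conjecture \cite[Conjecture 8.3]{St}.

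The inequality is classical at the three points $\theta=1/2,1,2$ \cite[Chapter VII]{Ma}. Product formulas cover special triples with $c^\nu_{\la\mu}=1$ \cite{St,N}, and a formula for all such triples appears in \cite{Sa}. The limit $N\to\infty$ with $N\theta$ fixed was settled in \cite{Me}. Positivity at a matrix value of a parameter need not extend to nearby values: in Sonine formulas for Bessel functions it is governed by the Wallach set, which has isolated points \cite{RV}. Theorem \ref{first} shows that the quaternionic point is not isolated. It does not prove the conjectures in full, since $\varepsilon$ depends on $N$.

Theorem \ref{first} follows from a general statement. A complex representation $X$ of $Q$ is \emph{$\ze$-semistable} if $\ze(\dim X)=0$ and $\ze(\dim Y)\le0$ for all subrepresentations $Y$. It is \emph{$\ze$-stable} if, in addition, the inequality is strict for $Y\ne0,X$. Let $\Sigma(\al)$ be the cone of weights admitting a semistable representation of dimension $\al$. We call $\al$ \emph{$\ze$-stable} if there is a stable one. A \emph{cell} is a set of weights on which the signs of all $\ze(\gm)$, $0\le\gm\le\al$, are prescribed. Set
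$$
\deg\al=\theta\,\bigl(|\al|-\pr\al\al\bigr)-|\al|+1\,.
$$
We show that for $\theta\ge1$ and $\xi$-stable $\al$ there is a limit
\begin{equation}\label{V}
V_\theta(\al,\xi)=\lim\,L^{-\deg\al}K_\theta(\al,\ze)\,,
\end{equation}
where $L\to\infty$, $\ze/L\to\xi$, and $\ze$ stays in the cell of $\xi$.

\begin{theorem}\label{second}
Let $\theta_0>1$. Assume that for all quivers without oriented cycles and all $\be$ with $|\be|\le|\al|$ we have
\begin{enumerate}
\item[(i)] $K_{\theta_0}(\be,\ze)>0$ for every integer weight $\ze\in\Sigma(\be)$,
\item[(ii)] $V_{\theta_0}(\be,\xi)>0$ whenever $\be$ is $\xi$-stable.
\end{enumerate}
Then there is $\varepsilon>0$ such that $K_\theta(\al,\ze)>0$ for all integer weights $\ze\in\Sigma(\al)$ and all real $\theta$ with $|\theta-\theta_0|<\varepsilon$.
\end{theorem}

To prove Theorem \ref{second} we compare $K_\theta$ with an explicit monomial $M_\theta$. The ratio is bounded for complex $\theta$, see Theorem \ref{bound}. Its limits at infinity are products of the numbers in (i) and (ii), see Theorem \ref{factor}. So the ratio is bounded away from zero at $\theta_0$, and Cauchy's estimate does the rest.

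The bound is obtained by power counting over nested clusters of variables, in the manner of Weinberg \cite{W}. Power counting alone is too crude near the boundary of $\Sigma(\al)$. The missing cancellations come from the vanishing of the integral outside this cone. To prove the vanishing we combine the Serre relations for screening operators, cf.~\cite{BMP}, with the Harder--Narasimhan recursion of \cite{Re}.

In Section 2 we state the auxiliary results and deduce Theorems \ref{first} and \ref{second}. Sections 3, 4, and 5 treat the vanishing, the upper bound, and the factorization. In Section 6 we check (i) and (ii) for $\theta_0=2$. Section 7 contains the application to random matrices.

\section{Proof of Theorems \ref{first} and \ref{second}}

\subsection{Generic types}
We use the following facts about quivers.

Write $\gm\into\be$ if every representation of dimension $\be$ has a subrepresentation of dimension $\gm$. A general representation has subrepresentations of no other dimensions. By \cite{Sc}, $\gm\into\be$ if and only if $\Ext^1(Y,Z)=0$ for some $Y,Z$ of dimensions $\gm,\be-\gm$. In particular, $\gm\into\be$ implies $\pr\gm{\be-\gm}\ge0$.

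By Weyl's integration formula, $K_1(\be,\ze)/\prod_v\be_v!$ is the dimension of the space of semi-invariants of weight $\ze$. By the saturation theorem \cite{DW}, it is positive if and only if $\ze\in\Sigma(\be)$.

Let $\xi\in\Sigma(\be)$. By \cite{K}, the direct sums of $\xi$-stable representations of total dimension $\be$ form an irreducible variety, which depends only on the cell of $\xi$. The stable representations of a stable dimension $\gm$ form a variety of dimension $p(\gm)=1-\pr\gm\gm$. Notice that
$$
\deg\gm=\theta\,p(\gm)+(\theta-1)(|\gm|-1)\,.
$$
Let $X=\bigoplus_aX_a^{\oplus c_a}$ be a general such direct sum, with pairwise nonisomorphic stable $X_a$ of dimensions $\gm_a$. The list in which $\gm_a$ is taken $c_a$ times is the \emph{generic type} of $(\be,\xi)$. Set
$$
D(\be,\xi)=\sum_ac_a\deg\gm_a\,.
$$
In particular, $D(\be,0)=0$.

Say that $\be$ is \emph{$\xi$-admissible} if $\xi(\be)=0$ and $\xi(\gm)<0$ for every $\gm\into\be$ not proportional to $\be$.

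\begin{lemma}\label{max}
Let $\theta\ge1$ and $\be=\be_1+\dots+\be_k$ with $\xi$-admissible $\be_j$. Then $\xi\in\Sigma(\be)$. If the list of the $\be_j$ is not the generic type, then $\sum_j\deg\be_j\le D(\be,\xi)-1$.
\end{lemma}

\begin{proof}
A general representation of an admissible dimension $\gm$ is semistable, which gives the first claim. Its stable factors have dimensions $x_1\gm,\dots,x_m\gm$ with $\sum x_i=1$. If $m>1$, then $x_1\gm\into\gm$, so $\pr\gm\gm\ge0$ and
$$
\sum_i\deg(x_i\gm)-\deg\gm=m-1+\theta\,\pr\gm\gm\Bigl(1-\sum_ix_i^2\Bigr)\ge1\,.
$$
Hence we may assume that all $\be_j$ are stable.

The direct sums of type $(\be_j)$ form a constructible set of dimension $\sum p(\be_j)$, and different types give disjoint sets. By irreducibility, a nongeneric type has $\sum p(\be_j)\le\sum c_ap(\gm_a)-1$. Moreover, $k\ge\sum c_a$, because the existence of a flag of subrepresentations of given dimensions is a closed condition. These two inequalities give the claim.
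\end{proof}

The \emph{local quiver} $Q'$ has vertices $a$, and has $\dim\Ext^1(X_a,X_b)=-\pr{\gm_a}{\gm_b}$ arrows $a\to b$ for $a\ne b$. Set $\be'=(c_a)$. For a weight $\eta$ set $\eta'_a=\eta(\gm_a)$.

The \'etale slice to the orbit of $X$ is the space of representations of dimension $\be'$ of the quiver $Q'$ with $p(\gm_a)$ loops added at each vertex $a$, see \cite{AL}. Since $X$ is general, all nearby closed orbits have the same stabilizer type. Therefore $Q'$ has no oriented cycles, and $c_a=1$ unless $\pr{\gm_a}{\gm_a}=1$. It follows that
\begin{equation}\label{degloc}
\deg\be'=\deg\be-D(\be,\xi)\,.
\end{equation}
The orbits through the slice fill an open set, so $\gm'\into\be'$ implies $\sum\gm'_a\gm_a\into\be$. Consequently, if $\xi+x\eta\in\Sigma(\be)$ for small $x>0$, then $\eta'\in\Sigma(\be')$. If $\be$ is stable for these weights, then $\be'$ is $\eta'$-stable.

\subsection{Estimates}
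Assume, without loss of generality, that all $\al_v$ are positive. Fix a complete rational simplicial fan that refines the cells, and integer generators of its rays. Every weight can be written as
$$
\ze=y_1\om_1+\dots+y_r\om_r\,,\qquad y_1\ge\dots\ge y_r>0\,,
$$
where $\om_1,\dots,\om_r$ generate a cone of the fan. Set $\xi_j=\om_1+\dots+\om_j$ and $y_{r+1}=0$. For $\be\le\al$ and $\ze\in\Sigma(\be)$ define
$$
M_\theta(\be,\ze)=\prod_{j=1}^r\Bigl(\frac{1+y_j}{1+y_{j+1}}\Bigr)^{D(\be,\xi_j)}.
$$
This is the exponential of a real affine function of $\theta$.

The $\ze$-stable factors of a general representation are general in their dimensions, and they are $\xi_j$-semistable. So the generic type of $(\be,\xi_j)$ is the union of those of the $(\gm_a,\xi_j)$, where $(\gm_a,c_a)$ is the generic type of $(\be,\ze)$. Hence
\begin{equation}\label{mult}
M_\theta(\be,\ze)=\prod_aM_\theta(\gm_a,\ze)^{c_a}.
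\end{equation}

A function of the $t_i$ is \emph{symmetric} if it is invariant under the permutations preserving colors.

\begin{lemma}\label{van}
Let $\operatorname{Re}\theta>0$. Let $P$ be a symmetric Laurent polynomial whose monomials $\prod t_i^{m_i}$ satisfy $\sum|m_i|\le d$. If $\ze(\gm)>d$ for some $\gm\into\be$, then the constant term of $P\,t^{-\ze}\,\Phi_\be^\theta$ is zero. In particular, $K_\theta(\be,\ze)=0$ for $\ze\notin\Sigma(\be)$.
\end{lemma}

\begin{theorem}\label{bound}
Let $\theta$ range over a compact subset of the half-plane $\operatorname{Re}\theta\ge1$. There is a constant $C$ such that $|K_\theta(\be,\ze)|\le C\,|M_\theta(\be,\ze)|$ for all $\be\le\al$ and all integer $\ze\in\Sigma(\be)$.
\end{theorem}

\begin{theorem}\label{factor}
Let $\theta\ge1$. Then the limit \eqref{V} exists. Let $\om_1,\dots,\om_r\in\Sigma(\be)$ generate a cone of the fan, and let $\xi=y_1\om_1+\dots+y_l\om_l$ with integers $y_j\to\infty$. Let $(\gm_a,c_a)$ and $(Q',\be')$ be the generic type and the local quiver of $(\be,\xi)$. Set
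$$
\Pi=n\prod_aK_\theta(\gm_a,\xi)^{c_a},
$$
where $n$ is the number of partitions of a colored set of dimension $\be$ into blocks whose dimensions form the generic type.
\begin{enumerate}
\item[(a)] For a fixed integer weight $\ze$ we have
$$
K_\theta(\be,\xi+\ze)=\Pi\,K_\theta(\be',\ze')+o\bigl(M_\theta(\be,\xi)\bigr)\,.
$$
\item[(b)] Let $L\to\infty$ and $L=o(y_j)$ for $j\le l$. Let $\eta=\sum_{j>l}y_j\om_j$ with integers $y_j$ such that each $y_j/L$ has a positive limit, and set $\eta_0=\lim\eta/L$. If $\be$ is $(\xi+\eta)$-stable, then
$$
L^{-\deg\be'}K_\theta(\be,\xi+\eta)=\Pi\,V_\theta(\be',\eta_0')+o\bigl(M_\theta(\be,\xi)\bigr)\,.
$$
\end{enumerate}
\end{theorem}

\begin{lemma}\label{quat}
Conditions {\rm(i)} and {\rm(ii)} hold for $\theta_0=2$.
\end{lemma}

\subsection{Proof of Theorem \ref{second}}
We claim that $K_{\theta_0}(\be,\ze)/M_{\theta_0}(\be,\ze)$ is bounded below by a positive constant for $\be\le\al$ and integer $\ze\in\Sigma(\be)$. It suffices to find, in every sequence of such weights, a subsequence along which the ratio has a positive limit.

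After passing to a subsequence we have $\ze=\xi+\ze_0$ with $\xi=\sum_{j\le r}y_j\om_j$. Here the integers $y_1\ge\dots\ge y_r$ tend to infinity, the ratios $y_{j+1}/y_j$ converge, and the fixed weight $\ze_0$ lies in a common cone of the fan with the $\om_j$.

If $r=0$, use (i). Otherwise $\ze_0'\in\Sigma(\be')$. So Theorem \ref{factor}(a), condition (i), and \eqref{mult} reduce the claim to the case in which $\ze_0=0$ and $\be$ is $\xi$-stable. We treat this case by induction on $r$.

If all the ratios have positive limits, use (ii). Otherwise let $l$ be the last index with $y_{l+1}/y_l\to0$. Set $\xi_*=\sum_{j\le l}y_j\om_j$ and $L=y_r$. By \eqref{degloc}, $M_{\theta_0}(\be,\xi)$ is asymptotic to a positive multiple of $L^{\deg\be'}M_{\theta_0}(\be,\xi_*)$, where the local quiver is taken at $\xi_*$. Now Theorem \ref{factor}(b), condition (ii), \eqref{mult}, and the induction hypothesis give a positive limit. The claim is proved.

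By Theorem \ref{bound}, the functions $K_\theta(\al,\ze)/M_\theta(\al,\ze)$ are holomorphic and uniformly bounded in the disc $|\theta-\theta_0|\le\theta_0-1$. They are real for real $\theta$. By Cauchy's estimate and the claim, they are positive on a common interval around $\theta_0$. \qed

\subsection{Proof of Theorem \ref{first}}
Take a central vertex of dimension $N$ and three arms with vertices of dimensions $N-1,\dots,1$. Orient the first two arms outwards and the third arm inwards. At the vertices of dimension $m$ on the three arms put the weights
$$
\la_{m+1}-\la_m\,,\qquad\mu_{m+1}-\mu_m\,,\qquad\nu_m-\nu_{m+1}\,,
$$
and at the center put $\nu_N-\la_N-\mu_N$.

The Jack polynomials are orthogonal on the torus with weight $\prod_{i\ne j}(1-t_i/t_j)^\theta$, and
\begin{equation}\label{cauchy}
\prod_{i,j}(1-x_iz_j)^{-\theta}=\sum_\la b_\la P_\la(x)P_\la(z)\,,\qquad b_\la>0\,,
\end{equation}
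see \cite[VI.10]{Ma}. Multiplication by $t_1\cdots t_m$ adds a column to a Jack polynomial in $m$ variables. Integrate along each arm, starting at its end, as in \cite{AMOS}. Together with the central monomial, the arms produce a positive multiple of $P_\la(t)P_\mu(t)P_\nu(t^{-1})$. So $K_\theta(\al,\ze)$ is a positive multiple of $f^\nu_{\la\mu}(\theta)$.

Taking $\theta=1$, we see that $c^\nu_{\la\mu}>0$ if and only if $\ze\in\Sigma(\al)$. The theorem follows from Lemma \ref{van}, Lemma \ref{quat}, and Theorem \ref{second}. \qed

\section{Proof of Lemma \ref{van}}

Since $Q$ has no oriented cycles, only finitely many terms in the expansions of the arrow factors contribute to the constant term. Expanding in Jack polynomials at each vertex shows that the constant term is a rational function of $\theta$ times $\prod_v\Gamma(1+\be_v\theta)/\Gamma(1+\theta)^{\be_v}$. So we may assume that $\theta$ is a positive integer. Then $R=P\,t^{-\ze}\Phi_\be^\theta$ is a symmetric rational function.

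For a word $e_{v_1}\cdots e_{v_k}$ of weight $\be$, number the variables so that $t_i$ has color $v_i$. Let $\ell(e_{v_1}\cdots e_{v_k})$ be the average of $R$ over a torus $|t_1|>\dots>|t_k|$.

The functional $\ell$ respects the Serre relations. Indeed, let $m$ arrows join $u$ and $v$. On an expression containing $(\operatorname{ad}e_u)^{m+1}e_v$, the functional takes the residue of $m+1$ variables of color $u$ at one variable of color $v$. The pole in each variable has order $m\theta$. So the residue is a Taylor coefficient of the numerator, of total degree $(m+1)(m\theta-1)$. But the numerator vanishes there to order $(m+1)m\theta$.

Consider constructible functions of representations, with the product
$$
(F*G)(X)=\int_{Y\subset X}F(Y)\,G(X/Y)\,d\chi\,,
$$
where $\chi$ is the Euler characteristic. By Schofield's theorem \cite[10.18--10.20]{L}, the subalgebra $\mathcal U$ generated by the indicator functions $e_v$ of the simple representations is defined by the Serre relations. Thus $\ell$ is a functional on $\mathcal U$.

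The constant function $1_\be$ is the product of the $e_v^{\be_v}/\be_v!$ in the order of increasing $h_v$. We have to show that $\ell(1_\be)=0$.

Every representation $X$ has a unique subrepresentation $Y$ such that the Harder--Narasimhan slopes $\ze(\cdot)/|\cdot|$ are positive for $Y$ and nonpositive for $X/Y$. Hence
$$
1_\be=\sum_\delta1^+_\delta*1^-_{\be-\delta}\,,
$$
where $1^\pm$ are the indicator functions of these two classes. They lie in $\mathcal U$. Indeed, they are sums of products of indicator functions of slope-semistable loci. The latter lie in $\mathcal U$ by induction on the dimension, using the Harder--Narasimhan decompositions of the constant functions.

Suppose that the term with index $\delta$ is nonzero at $X$. Then $\Hom(Y,X/Y)=0$, so $\pr\delta{\be-\delta}\le0$. Also, $Y$ maximizes $\ze$ among the subrepresentations of $X$, so $\ze(\delta)\ge\ze(\gm)>d$.

The term is a combination of words whose first $|\delta|$ letters have weight $\delta$. Dilate the first $|\delta|$ circles by a factor $z\to\infty$. The integral does not change, while
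$$
R=O\bigl(z^{\,d-\ze(\delta)+\theta\pr\delta{\be-\delta}}\bigr)\to0\,.
$$
Hence $\ell(1_\be)=0$. The last statement of the lemma follows, since $K_\theta(\be,\ze)=0$ for $\ze(\be)\ne0$ by homogeneity. \qed

\section{The upper bound}

In this section $\theta$ lies in a compact subset of $\operatorname{Re}\theta\ge1$. In all bounds, $\deg$, $D$, and $M$ are evaluated at $\operatorname{Re}\theta$.

\subsection{Test functions}
Let $B\subset I$, $\be=\dim B$, and $t_j=e^{i\si_j}$ for $j\in B$. On the contour of \eqref{K}, the function $\Phi_\be^\theta$ is bounded by a power of $(1-\rho)^{-1}$. So its Laurent coefficients grow polynomially, and as $\rho\to1$ it tends to a distribution $\Psi_B$ of finite order on the unit torus. We have $K_\theta(\be,\ze)=\Psi_B(t^{-\ze})$. The distribution is invariant under translations along the \emph{diagonal}, the circle on which all $t_j$ are equal.

A \emph{scale} is a number $s\in\{1,2,4,\dots\}$. For a symmetric smooth function $f$ and a point $a$ on the diagonal set
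$$
\|f\|_s=\max_{|k|\le m}\ \sup_\si\ (1+s|\si-a|)^m\,s^{-|k|}\,|\partial^kf(\si)|\,.
$$
An estimate involving $\|f\|_s$ is asserted for sufficiently large $m$, with a constant independent of $f,a,s,\ze$. The order $m$ increases from step to step in our inductions, which have finitely many steps.

A \emph{piece of scale $s$} is a symmetric smooth function supported within distance $C/s$ of a point of the diagonal, and at distance at least $1/(Cs)$ from the diagonal. We use three operations.

\smallskip\noindent\emph{Decomposition.}
Let $\|f\|_s\le1$, let $f$ vanish to order $e\ge0$ on the diagonal, and let $s_1\ge s$. Then $f$ is the sum of pieces of scales $s'<s_1$ and a \emph{core}. The core is a sum of symmetric functions supported within distance $C/s_1$ of points of the diagonal. The norms, each taken at its own scale, add up to
\begin{equation}\label{dec}
\begin{cases}
O\bigl((s'/s)^{1-e}\bigr)&\text{for the pieces of a scale }s'\ge s,\\
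O\bigl((s'/s)^{k}\bigr)\ \text{ with any fixed }k&\text{for the pieces of a scale }s'<s,\\
O\bigl((s_1/s)^{1-e}\bigr)&\text{for the core, at scale }s_1.
\end{cases}
\end{equation}
To see this, multiply $f$ by a dyadic partition of unity in $(\sum|t_i-t_j|^2)^{1/2}$. Then multiply by the functions $|B|^{-1}\sum_j\phi(\si_j)$, where $\phi$ runs over a partition of unity of the circle into arcs of length about $1/s'$, or $1/s_1$ for the core.

\smallskip\noindent\emph{Splitting.}
For a piece $f$ of scale $s$ we have
\begin{equation}\label{split}
\begin{gathered}
\Psi_B(ft^{-\ze})=\sum_{B=B_1\sqcup B_2}(\Psi_{B_1}\otimes\Psi_{B_2})(f_{B_1}t^{-\ze})\,,\\
\|f_{B_1}\|_s\le C\,s^{\deg\be-\deg\be_1-\deg\be_2+1}\,\|f\|_s\,.
\end{gathered}
\end{equation}
Here $B_1,B_2$ are nonempty, $\be_i=\dim B_i$, and $f_{B_1}$ is symmetric in each of the two groups of variables.

Indeed, at every point of the support of $f$ the variables fall into two groups at distance at least $c/s$ from each other. For each splitting take a product of cutoffs in $s|t_i-t_j|$, $i\in B_1$, $j\in B_2$, and divide by the sum of these products. Multiply $f$ by this function and by the factors of $\Phi_\be^\theta$ that join the two groups. These factors are smooth at scale $s$ and have the stated size. We estimate tensor products by applying their two factors one after the other.

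\smallskip\noindent\emph{Subtraction.}
This is where Lemma \ref{van} enters.

\begin{lemma}\label{sub}
Let $\gm\into\be$ be not proportional to $\be$, and let $\ze(\gm)\ge-s$. Fix $e$. For every symmetric $f$ there is a symmetric $g$, vanishing to order $e$ on the diagonal, such that $\|g\|_s\le C\|f\|_s$ and $\Psi_B(gt^{-\ze})=\Psi_B(ft^{-\ze})$.
\end{lemma}

\begin{proof}
Take a Littlewood--Paley decomposition $f=\sum_{k\ge0}f_k$ with radial multipliers. Then $f_k$ is a symmetric Laurent polynomial of degree $O(2^ks)$. Moreover, $\|f_k\|_s\le C\,2^{-kq}\|f\|_s$ for any fixed $q$, with a higher order norm on the right.

Choose an integer weight $w$ with $w(\be)=0$ and $w(\gm)$ large. Set
$$
g=\sum_{k\ge0}\bigl(1-t^{-2^ksw}\bigr)^ef_k\,.
$$
Since $t^w=1$ on the diagonal, $g$ vanishes there to order $e$. The norm bound follows from the decay of the $f_k$. Finally, $\Psi_B(f_k\,t^{-\ze-j2^ksw})=0$ for $j\ge1$ by Lemma \ref{van}.
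\end{proof}

\subsection{Proof of Theorem \ref{bound}}
Write $\ze=\sum y_j\om_j$ as in Section 2. For a scale $s$ set $\xi(s)=\sum_{y_j>s}\om_j$. If $\xi\notin\Sigma(\be)$, let $D(\be,\xi)$ be a fixed large negative constant. Theorem \ref{bound} is the case $s=1$, $f=1$ of the next lemma.

\begin{lemma}\label{local}
For every integer weight $\ze$ we have
$$
|\Psi_B(ft^{-\ze})|\le C\,\|f\|_s\;s^{\deg\be-1}\prod_{s'\ge s}2^{D(\be,\,\xi(s'))}\,.
$$
\end{lemma}

\begin{proof}
Call a subset $A$ \emph{bad at scale $s'$} if one of the following holds:
\begin{enumerate}
\item[(1)] $|\ze(\dim A)|>s'$;
\item[(2)] $\ze(\gm)\ge-s'$ for some $\gm\into\dim A$ not proportional to $\dim A$.
\end{enumerate}
A \emph{chain} is a sequence $(\pi_{s'})_{s'\ge s}$ of set partitions of $B$, each refining the previous one, which eventually consist of singletons. Fix a large integer $b$ and set
$$
E_B(s)=\sum_{\text{chains}}\ \prod_{s'\ge s}\ \prod_{A\in\pi_{s'}}2^{\,\deg(\dim A)-b\,[A\text{ is bad at }s']}\,.
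$$
The bracket is $1$ if the condition holds and $0$ otherwise. Clearly $E_B(s/2)\le CE_B(s)$.

\smallskip\noindent\emph{Step 1.} We show by induction on $|B|$ that
\begin{equation}\label{E}
|\Psi_B(ft^{-\ze})|\le C\,\|f\|_s\;s^{\deg\be-1}E_B(s)\,.
\end{equation}
Let $\|f\|_s\le1$. Integration by parts along the diagonal gains the factor $(1+|\ze(\be)|/s)^{-b}$. This proves \eqref{E} for $|B|=1$. For larger $B$ it pays for all the scales at which $B$ itself satisfies (1), so we may ignore condition (1) for the block $B$.

By \eqref{split} and induction, a piece of scale $s'$ and norm $1$ contributes at most $Cs'^{\,\deg\be-1}E^*(s')$, where
$$
E^*(s')=\sum_{B=B_1\sqcup B_2}E_{B_1}(s')E_{B_2}(s')\,.
$$
Let $s_1\ge s$ be the first scale at which $B$ satisfies (2). Decompose $f$ up to $s_1$. By \eqref{dec}, the pieces of a scale $s'$ with $s\le s'<s_1$ contribute at most
$$
Cs^{\deg\be-1}\,(s'/s)^{\deg\be}\,E^*(s')\,.
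$$
The pieces with $s'<s$ contribute in total at most $Cs^{\deg\be-1}E^*(s)$.

Apply Lemma \ref{sub} at scale $s_1$ to the summands of the core, with $e$ larger than $b$ and than the order of $\Psi_B$. Decompose the resulting functions completely; the contributions of their cores tend to zero by the choice of $e$. The pieces of a scale $s'\ge s_1$ contribute at most
$$
Cs^{\deg\be-1}\,(s'/s)^{\deg\be}\,(s_1/s')^{b}\,E^*(s')\,.
$$
Those with $s'<s_1$ contribute in total at most this expression at $s'=s_1$.

Each of these bounds is at most $Cs^{\deg\be-1}$ times the total weight of the chains in which $B$ first splits at $s'$. Summation over $s'$ gives \eqref{E}.

It remains to consider the case in which $s_1$ does not exist. Then $B$ has one color, since otherwise a sink of the support of $\be$ would give a vector $\gm$ as in (2) at large scales. So $\Psi_B$ is a bounded function, and we decompose $f$ completely.

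\smallskip\noindent\emph{Step 2.} We estimate $E_B(s)$.

For each $\gm\le\al$ the numbers $\om_j(\gm)$ have the same weak sign. Hence, for all but boundedly many scales $s'$, the following holds: $|\ze(\gm)|\le s'$ if $\xi(s')(\gm)=0$, and otherwise $|\ze(\gm)|>s'$ and $\ze(\gm)$ has the sign of $\xi(s')(\gm)$. At such a scale, $A$ is bad exactly when $\dim A$ is not $\xi(s')$-admissible.

Mark the exceptional scales, the scales at which $\xi(s')$ changes, and the scale $s$. The number of marked scales is bounded. Let $b$ be large. By Lemma \ref{max}, the factor of a chain at an unmarked scale is at most $2^{D(\be,\xi(s'))}$. It is at most half of that unless $\pi_{s'}$ has generic type.

Suppose that a chain changes at a scale lying $k$ steps from the nearest marked scale. The number of blocks is monotone along the chain. So the chain is nongeneric at $k-1$ or more consecutive unmarked scales on one side of the change.

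A chain changes fewer than $|B|$ times. Thus there are $O((1+k)^{|B|})$ chains whose most distant change is $k$ steps from a marked scale. Since $\sum_k(1+k)^{|B|}2^{-k}$ converges, $E_B(s)\le C\prod_{s'\ge s}2^{D(\be,\xi(s'))}$.
\end{proof}

\section{Factorization}

\subsection{The leading term}
Let $\theta\ge1$ be real. Let $\xi\in\Sigma(\be)$ be a nonzero integer weight, and let $L(\xi)$ be the least nonzero value of $|\xi(\gm)|$, $\gm\le\al$. For $s\le L(\xi)$, Lemma \ref{local} and \eqref{degloc} give
\begin{equation}\label{N}
|\Psi_B(ft^{-\xi})|\le C\,\|f\|_s\,W(s)\,,\qquad W(s)=s^{\deg\be'-1}M_\theta(\be,\xi)\,.
\end{equation}

Let $\pi$ be a partition of $B$ of generic type. On the subtorus where the variables of each block $A$ are equal to one variable $z_A$, consider the function
$$
\prod_{A\ne\tilde A}(1-z_A/z_{\tilde A})^{\theta\pr{\dim A}{\dim\tilde A}}\,.
$$
It is the function $\Phi_{\be'}^\theta$ for the local quiver. Let $\Psi_\pi$ be its boundary value, regarded as a distribution on the whole torus. Set
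$$
\Psi^0_B=\prod_aK_\theta(\gm_a,\xi)^{c_a}\ \sum_\pi\Psi_\pi\,.
$$
This distribution also satisfies the bound \eqref{N}. That follows from Theorem \ref{bound}, formula \eqref{mult}, and Lemma \ref{local} for $Q'$ and the zero weight.

\begin{lemma}\label{lead}
There is $\delta>0$ such that for $s\le L(\xi)$ we have
$$
|\Psi_B(ft^{-\xi})-\Psi^0_B(f)|\le C\,\|f\|_s\,\bigl(s/L(\xi)\bigr)^\delta\,W(s)\,.
$$
\end{lemma}

\begin{proof}
Denote the difference by $\Delta(f)$ and set $L=L(\xi)$. We use induction on $|B|$. For $|B|=1$ we have $\Delta=0$.

First let $f$ be a piece, and consider one term of \eqref{split}. By Lemma \ref{max},
$$
D(\be_1,\xi(s'))+D(\be_2,\xi(s'))\le D(\be,\xi(s'))
$$
at all scales. There are two possibilities.

If the generic types of $(\be_1,\xi)$ and $(\be_2,\xi)$ exist and together form that of $(\be,\xi)$, then the corresponding term of $\Psi^0_B(f)$ is $(\Psi^0_{B_1}\otimes\Psi^0_{B_2})(f_{B_1})$. The estimate follows by induction.

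Otherwise no partition of generic type refines $\{B_1,B_2\}$, and the term of $\Psi^0_B(f)$ is zero. The displayed inequality then improves by $1$ at all scales $s'<cL$, because there $\xi(s')$ lies in the cell of $\xi$. So Lemma \ref{local} gives the estimate with $\delta=1$.

Thus the lemma holds for pieces, with some exponent $\delta_1>0$. Now let $f$ be arbitrary with $\|f\|_s\le1$, and let $s\le s_1\le L$. We modify $f$, without changing $\Delta(f)$, so that its core contributes $O(s/s_1)\,W(s)$. By \eqref{dec} and \eqref{N}, the contribution of the core is
$$
O\bigl((s_1/s)^{\deg\be'-e}\bigr)\,W(s)\,,
$$
where $e$ is the order of vanishing on the diagonal. There are three cases.

\emph{The vector $\be$ is $\xi$-stable.} Then $\deg\be'=0$. The functional $\Delta$ is invariant under diagonal translations, and $\Delta(1)=0$. Average $f$ over these translations and subtract the value on the diagonal. We get $e=1$. The bounds \eqref{dec} remain valid, except that the second one holds only with $k=1$.

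\emph{The quiver $Q'$ has no arrows and $|\be'|>1$.} Then $\deg\be'\le-1$, and no modification is needed.

\emph{The quiver $Q'$ has an arrow.} Let $a$ be a sink that receives an arrow, and set $\gm=c_a\gm_a$. Then $\gm\into\be$ and $\xi(\gm)=0$. The vector $\gm$ is not proportional to $\be$, because $\pr\gm{\be-\gm}=0\ne\pr{\be-\gm}\gm$. The expansion of $\Phi^\theta_{\be'}$ has nonpositive total degree in the variables of color $a$. So $\Psi_B^0$ has the vanishing property of Lemma \ref{van} for this $\gm$. Hence the construction of Lemma \ref{sub} preserves both terms of $\Delta(f)$, and we may take $e\ge\deg\be'+1$.

In all cases, summing over the pieces and the core gives
$$
|\Delta(f)|\le C\,\bigl((s_1/s)^{C}(s/L)^{\delta_1}+s/s_1\bigr)\,W(s)\,.
$$
It remains to take $s_1/s$ close to a small power of $L/s$.
\end{proof}

\subsection{Proof of Theorem \ref{factor}}
Part (a) is Lemma \ref{lead} with $s=1$ and $f=t^{-\ze}$.

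Fix a symmetric function $\varphi\in C_0^\infty(\R^B)$ with $\int\varphi(\tau,\dots,\tau)\,d\tau=2\pi$. For large $s$ set $\varphi_s(\si)=s\,\varphi(s\si)$. Here $s$ need not be a power of $2$; this only changes constants. If $\be$ is $\ze$-stable, Lemma \ref{lead} gives
\begin{equation}\label{cut}
K_\theta(\be,\ze)=\Psi_B(\varphi_s\,t^{-\ze})+O\bigl((s/L(\ze))^\delta\,M_\theta(\be,\ze)\bigr)\,.
\end{equation}

Let $\ze/L\to\xi$ within a cell, and take $s=L/R$ with fixed $R$. Rescaling $\si$ shows that $L^{-\deg\be}\Psi_B(\varphi_st^{-\ze})$ tends to
\begin{equation}\label{J}
J(R)=\frac1{(2\pi)^{|\be|}R}\int\varphi(\si/R)\,e^{-i\xi\cdot\si}\prod_{j\ne k}\bigl(0-i(\si_j-\si_k)\bigr)^{\theta\pr{\dim\{j\}}{\dim\{k\}}}d\si\,.
\end{equation}
Here $\xi\cdot\si$ is the sum of the $\si_j$ multiplied by the weights of their colors. After the same normalization, the error in \eqref{cut} is $O(R^{-\delta})$. So the limit \eqref{V} exists and
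\begin{equation}\label{VJ}
V_\theta(\be,\xi)=\lim_{R\to\infty}J(R)\,.
\end{equation}

For part (b), apply \eqref{cut} to $\ze=\xi+\eta$ with $s=L/R$. The error is $O(R^{-\delta}L^{\deg\be'}M_\theta(\be,\xi))$. For fixed $R$, Lemma \ref{lead} for the weight $\xi$ gives
$$
\Psi_B(\varphi_s\,t^{-\eta}\,t^{-\xi})=\Psi_B^0(\varphi_s\,t^{-\eta})+o\bigl(L^{\deg\be'}M_\theta(\be,\xi)\bigr)\,.
$$
For each $\pi$, the number $L^{-\deg\be'}\Psi_\pi(\varphi_st^{-\eta})$ tends to the integral \eqref{J} for $(Q',\be',\eta_0')$ and the restriction of $\varphi$. Let $R\to\infty$ and use \eqref{VJ}. \qed

\section{Proof of Lemma \ref{quat}}

\subsection{Condition (i)}
We first show that $f^\nu_{\la\mu}(2)\ge0$, with strict inequality if $c^\nu_{\la\mu}>0$. Transposing all three partitions and replacing $\theta$ by $1/\theta$ multiplies a structure constant by a positive number \cite[VI.7, VI.10]{Ma}. So it suffices to consider $\theta=1/2$.

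Let $E_\la$ be the irreducible polynomial representation of $GL_m(\R)$ with highest weight $\la$. The space $E_{2\la}$ has an $O(m)$-invariant unit vector $v_\la$, unique up to sign. For $\theta=1/2$, the polynomial $P_\la$ in the eigenvalues of $g^Tg$ is a positive multiple of $(gv_\la,v_\la)$, see \cite[VII.3]{Ma}. Hence $f^\nu_{\la\mu}(1/2)$ is a positive multiple of the squared norm of the $E_{2\nu}$-isotypic component of $v_\la\otimes v_\mu$.

Suppose that $c^\nu_{\la\mu}>0$. Let $T$ be a nonzero real invariant form on $E_\la\otimes E_\mu\otimes E_\nu^*$, and let $w_1,w_2,w_3$ be highest weight vectors of the three factors. Then $T\otimes T$ restricts to an invariant form on $E_{2\la}\otimes E_{2\mu}\otimes E_{2\nu}^*$. Its value on the $O(m)$-invariant vectors $\int kw_i\otimes kw_i\,dk$ is
$$
\int_{O(m)^3}T(k_1w_1,k_2w_2,k_3w_3)^2\,dk_1\,dk_2\,dk_3\,.
$$
This is positive, because the $O(m)$-orbit of a highest weight vector spans the representation. So the isotypic component is nonzero.

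Now take any quiver. Expand the arrow factors of $K_\theta(\be,\ze)$ by \eqref{cauchy}, multiply the Jack polynomials at each vertex, and use orthogonality. We get a finite sum of products of structure constants with positive coefficients, indexed by a set independent of $\theta$. For $\theta=2$ all terms are nonnegative, and a term that is positive for $\theta=1$ remains positive. Since $K_1(\be,\ze)>0$ for $\ze\in\Sigma(\be)$, condition (i) follows.

\subsection{Condition (ii)}
Let $\be$ be $\xi$-stable. Let $\mathcal E$ be the space of representations of $Q$ in the quaternionic spaces $\HH^{\be_v}$. Let $\mathcal P$ be the space of tuples $S=(S_v)$ of self-adjoint operators on these spaces. Define $\mathfrak m:\mathcal E\to\mathcal P$ by
$$
\mathfrak m(X)_v=\sum_{a:\,v\to u}X_a^*X_a-\sum_{a:\,u\to v}X_aX_a^*\,.
$$
The map is proper, since $Q$ has no oriented cycles. Its image lies in the hyperplane $\mathcal P_0$ of tuples with total trace zero. We regard $\xi$ as a tuple of scalar operators.

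Real representations are Zariski dense, so there is one whose complexification is $\xi$-stable. By the Kempf--Ness argument \cite[Section 6]{K}, which applies over $\R$ and to real weights, it is isomorphic to a real representation $X_0$ with $\mathfrak m(X_0)=\xi$.

The cokernel of the differential of $\mathfrak m$ at $X_0\in\mathcal E$ consists of the self-adjoint endomorphisms of $X_0\otimes\HH$. The endomorphism algebra is $\HH$, so these are the real scalars. Thus $\mathfrak m:\mathcal E\to\mathcal P_0$ is a submersion at $X_0$.

Take a conjugation invariant Schwartz function $F\ge0$ on $\mathcal P$ with $F(0)>0$ and
$$
F(Z)=\int_{\mathcal P}\widehat F(S)\,e^{i\operatorname{Re}\tr SZ}\,dS\,,
$$
where $\widehat F$ is smooth and compactly supported. By the submersion property,
\begin{equation}\label{pos}
\liminf_{R\to\infty}\ R^{\dim\mathcal P_0}\int_{\mathcal E}F\bigl(R\,(\mathfrak m(X)-\xi)\bigr)\,dX>0\,.
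\end{equation}

We compute this integral. If $S$ has eigenvalues $\si_j$, then each quaternionic entry of $X$ gives a Gaussian integral equal to $\pi^2\bigl(0-i(\si_j-\si_k)\bigr)^{-2}$. Passing from $S$ to its eigenvalues gives the factor $|\si_j-\si_k|^4$ for each unordered pair of one color.

Let $\varphi$ be the restriction of $\widehat F$ to diagonal matrices. The number $\int\varphi(\tau,\dots,\tau)\,d\tau$ is a positive multiple of $\int_{\mathcal P_0}F$, so we may normalize it to be $2\pi$. Then the expression in \eqref{pos} is a fixed positive multiple of the integral \eqref{J} for $\theta=2$. By \eqref{VJ}, $V_2(\be,\xi)>0$. \qed

\section{Remarks on sums of random matrices}

For $a_1\ge\dots\ge a_N$, the multivariate Bessel function can be defined by
\begin{equation}\label{bessel}
\mathcal B_a(x)=\lim\ \frac{P_\la(e^{x_1/L},\dots,e^{x_N/L})}{P_\la(1,\dots,1)}\,,\qquad L\to\infty,\quad\la/L\to a\,,
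\end{equation}
see \cite[Section 4]{OO}. Negative $a_j$ are handled by the rule that adding $c$ to all $a_j$ multiplies $\mathcal B_a(x)$ by $e^{c\sum x_j}$. Let $H(a,b)$ be the Horn polytope, the set of ordered spectra of sums of Hermitian matrices with spectra $a$ and $b$.

\begin{corollary}\label{add}
Let $N$ and $\varepsilon$ be as in Theorem \ref{first}, and let $|\theta-2|<\varepsilon$. For all $a,b$ there is a probability measure $\mathsf m_{a,b}$ on $H(a,b)$ such that
$$
\mathcal B_a(x)\,\mathcal B_b(x)=\int\mathcal B_c(x)\,d\mathsf m_{a,b}(c)\,,\qquad x\in\mathbb C^N.
$$
\end{corollary}

\begin{proof}
We may assume that $a_N,b_N\ge0$. Take $\la/L\to a$ and $\mu/L\to b$. Put the mass
$$
f^\nu_{\la\mu}(\theta)\,\frac{P_\nu(1,\dots,1)}{P_\la(1,\dots,1)\,P_\mu(1,\dots,1)}
$$
at the point $\nu/L$. By Theorem \ref{first}, this is a probability measure supported on $H(\la/L,\mu/L)$. The convergence in \eqref{bessel} holds along every sequence, so it is uniform for bounded $\la/L$. Hence any weak limit point of these measures has the required properties.
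\end{proof}

In the language of \cite{GM}, the Dyson index is $\be=2\theta$. The corollary says that the $\be$-sum of any two spectra of size $N$ is a genuine random spectrum for $|\be-4|<2\varepsilon$.

By transposition, Theorem \ref{first} also gives positivity near the zonal value $\theta=1/2$ for partitions with at most $N$ columns. The proof of Theorem \ref{second} shows, in addition, that $K_\theta/M_\theta$ lies between two positive constants for $\theta$ near $2$. So the bound of Theorem \ref{bound} is sharp there.

The number $\varepsilon$ comes from a compactness argument, and we have no estimate for it. The real symmetric case, $\theta$ near $1/2$ with a bounded number of rows, is not covered. There Lemma \ref{max} fails, and nongeneric types contribute to the leading term.

\end{document}
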